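\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CDAWG}{\mathit{CDAWG}}
\newcommand{\RCDAWG}{\overline{\mathit{CDAWG}}}
\newcommand{\Left}{\mathit{Left}}
\newcommand{\Right}{\mathit{Right}}
\newcommand{\freq}{\mathit{freq}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\off}{\mathit{off}}
\newcommand{\SA}{\mathit{SA}}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}:}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Jump links without the text: optimal CDAWG construction from BWT runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to convert the \emph{run-length Burrows--Wheeler transform} (RLBWT) of a text into its \emph{compact directed acyclic word graph} (CDAWG) in optimal time.
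If the CDAWG has $e_R$ edges, our deterministic algorithm takes $O(e_R)$ time and words, whatever the text length $n$ and the alphabet size $\sigma$.
The best previous output-sensitive construction spends $O(\log n\log(n/r))$ time per edge, where $r$ is the number of BWT runs, and it requires a compressed suffix tree.
Within $O(r)$ words of working space, the same method lists all $\mu$ maximal repeats in $O((r+\mu)\log\sigma)$ time and all $A$ minimal absent words in optimal $O(r+A)$ time.
Earlier enumeration algorithms in this space take $\Omega(n)$ time.
The method builds on the jump links of the linear-size CDAWG of Takagi \emph{et al.}: we create such links during the construction, by concatenating older ones, so that no edge label is ever read.
\end{abstract}

\section{Introduction}

\noindent\textbf{Background}:
Genome collections and versioned documents are often stored in a compressed form that is orders of magnitude shorter than the text.
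Different tasks call for different compressed indexes~\cite{navarro}.
The run-length Burrows--Wheeler transform (RLBWT) is small and underlies the $r$-index~\cite{gnp}.
The compact directed acyclic word graph (CDAWG)~\cite{blumer} is larger, but it displays all maximal repeats of the text~\cite{raffinot} and can stand in for the suffix tree~\cite{bc-tree}.
One would like to pass from one index to the other without paying for the length of the text.

\head{Measures of repetitiveness}
For a text $T$ of length $n$ over $\sigma$ symbols, our bounds involve
\begin{itemize}
\item the \emph{number $r$ of runs in the BWT} of $T$,
\item the \emph{number $\mu$ of maximal repeats} of $T$, and
\item the \emph{numbers $e_R$ and $e_L$ of right and left extensions of maximal repeats}, which count the edges in the CDAWGs of $T$ and of its reverse.
\end{itemize}
Belazzougui \emph{et al.}~\cite{composite} showed that $r\le e_R$.
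All four quantities can be as small as $O(\log n)$, so a conversion that takes $\Theta(n)$ time may be exponentially slower than necessary.

\head{Conversions between repetition-aware indexes}
Takagi \emph{et al.}~\cite{takagi} and Belazzougui and Cunial~\cite{bc-label} showed that the CDAWG does not need the text, because its labels are generated by a small grammar.
Given the CDAWG, Arimura \emph{et al.}~\cite{arimura} compute the RLBWT and the LZ77 parse in $O(e_R)$ time, and Inenaga \emph{et al.}~\cite{maw} list the minimal absent words in output-sensitive time.
Kempa and Kociumaka~\cite{kk} convert an LZ77 parse of $z$ phrases into the RLBWT in $O(z\log^8 n)$ time.
The expensive step has remained the one from the RLBWT to the CDAWG.

\head{Previous approaches}
The usual way to find maximal repeats in a BWT is to visit every internal node of the suffix tree by backward search~\cite{bckm}.
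Nishimoto and Tabei~\cite{renum} do this in $O(r)$ words, listing maximal repeats and minimal absent words in $O(n\log\log n)$ time plus the output size.
Kimura and I~\cite{kimura} reduced the first term to $O(n)$.
Such a traversal walks through long non-branching chains one symbol at a time.

Recently, Tsuruzono, Arimura and Inenaga~\cite{tai} gave an output-sensitive algorithm.
It builds the CDAWG of the reversed text in $O(e_L\log n\log(n/r))$ time and $O(r\log(n/r)+e_L)$ words, provided that the $O(r\log(n/r))$-word suffix tree of~\cite{gnp} is available.
To our knowledge, two questions have remained open, even for a binary alphabet.
Can the CDAWG be built from the RLBWT in time linear in its size?
Can maximal repeats and minimal absent words be listed in output-linear time within $O(r)$ words?

\head{Main results}
We answer the first question for integer alphabets.
We answer the second for minimal absent words over integer alphabets, and for maximal repeats over constant alphabets.
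From the RLBWT alone, we deterministically compute
\begin{itemize}
\item the CDAWG of $T$, its suffix links and a grammar for $T$, in $O(e_R)$ time and words;
\item all $A$ minimal absent words, in $O(r+A)$ time and $O(r)$ words;
\item all maximal repeats, in $O(\tau)$ time and $O(r)$ words; and
\item the CDAWG of the reversed text, in $O(e_L+\tau)$ time and $O(e_L+r)$ words.
\end{itemize}
Here
\[
\tau=(r+\mu)\log\Bigl(2+\frac{e_R}{r+\mu}\Bigr)
=O\bigl(\min\{e_R,\ (r+\mu)\log\sigma,\ (r+\mu)\log(2+n/r)\}\bigr).
\]
The first two time bounds are linear in the size of the input and the output.
So are the last two when $\sigma=O(1)$.
The last task is exactly that of~\cite{tai}.
For it, we remove the suffix tree and at least a factor $\log n$ from the cost per edge.
The remaining term in $r$ is within the space bound of the suffix tree that was previously required.

The starting point is the \emph{linear-size CDAWG} of Takagi \emph{et al.}~\cite{takagi}, which in turn builds on linear-size suffix tries~\cite{lstrie}.
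It makes the one-symbol extensions of maximal repeats explicit.
A \emph{jump link} then skips a whole non-branching chain of suffix links, and every long label becomes a concatenation of other labels.
Takagi \emph{et al.}\ compute jump links after the CDAWG is complete, in order to discard the text.
We use them to build the CDAWG in the first place.
We keep $O(r)$ one-symbol extensions of the maximal repeats found so far, connected by jump links.
One local rewiring finds each new maximal repeat and concatenates the links around it.

Up to bookkeeping, this rewiring is the classical change of a Rauzy graph at a bispecial factor~\cite{rauzy,cassaigne}.
Related local moves are used to trace compressed curves on surfaces~\cite{en}.
Our contribution is to show that the BWT runs suffice to drive the rewiring, in any order, and that it can be done without visiting the left extensions that it leaves unchanged.

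\section{Preliminaries}

This section fixes the notation, recalls the two indexes, and collects the tools used later.

\subsection{Basic definitions and notations}

\noindent\textbf{Strings}:
The text is $T=T[0..n-1]$ with $n\ge2$.
Its last symbol is a unique smallest symbol $\$$.
We place another unique symbol $T[-1]=\#$ in front of it, and call both \emph{sentinels}.
A \emph{factor} is a substring of $T[-1..n-1]$.
The \emph{occurrences} of a factor $x$ are its starting positions, and $\freq(x)$ is their number.
The empty string $\varepsilon$ occurs at $0,\dots,n-1$.

We use the word RAM with words of $\Omega(\log n)$ bits, and we measure space in words.
The working space of an enumeration excludes its output.
Symbols are integers bounded by a polynomial in $r$, so radix sort replaces them by their ranks in $O(r)$ time.

\head{Maximal repeats}
Let $\Left(x)$ and $\Right(x)$ be the sets of symbols that immediately precede and follow an occurrence of $x$.
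The factor $x$ is \emph{left-maximal} if $|\Left(x)|\ge2$, \emph{right-maximal} if $|\Right(x)|\ge2$, and a \emph{maximal repeat} if it is both.
In particular, $\varepsilon$ is a maximal repeat.
Every prefix of a left-maximal factor is left-maximal.
Summing over the $\mu$ maximal repeats, we put $e_R=\sum_w|\Right(w)|$ and $e_L=\sum_w|\Left(w)|$.
Then $2\mu\le e_L$ and $2\mu\le e_R\le\min\{\sigma\mu,2n\}$.

A \emph{minimal absent word} is a string $awc$ that is not a factor, although $a\in\Left(w)$ and $c\in\Right(w)$.
This forces $w$ to be a maximal repeat.
We allow $a=\#$ and $c=\$$, and we write $A$ for the number of these words.
Those without sentinels are the usual minimal absent words of $T[0..n-2]$ of length at least two.

\head{Closures}
If $\freq(x)\ge2$, let $u$ and $v$ be the longest strings such that every occurrence of $x$ is preceded by $u$ and followed by $v$.
The \emph{closure} of $x$ is the maximal repeat $\cl(x)=uxv$, and its \emph{offset} is $\off(x)=|u|$.
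If $\freq(x)=1$, we put $\cl(x)=T$ and let $\off(x)$ be the occurrence of $x$.
Factors with the same closure have the same frequency.

If $y=uxv$ and $\freq(y)=\freq(x)$, the occurrences of $x$ are those of $y$ shifted by $|u|$.
Hence
\begin{equation}\label{eq:closure}
y=uxv,\quad \freq(y)=\freq(x)\quad\Longrightarrow\quad
\cl(x)=\cl(y),\quad \off(x)=\off(y)+|u|.
\end{equation}

\subsection{CDAWGs}

The nodes of $\CDAWG(T)$ are the maximal repeats and the sink $T$~\cite{blumer,raffinot}.
For each maximal repeat $w$ and each $c\in\Right(w)$, an edge leads from $w$ to $\cl(wc)$.
Its label is the suffix of $\cl(wc)$ that starts at offset $\off(wc)+|w|$.
We represent a label by its first symbol and an interval of $T$.
The \emph{suffix link} of a nonempty node points to its longest proper suffix that is a maximal repeat.

Let $\RCDAWG(T)$ be the CDAWG of the reverse of $T[-1..n-2]$.
It has an edge from $w$ to $\cl(aw)$ for each $a\in\Left(w)$.
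The label reads $\cl(aw)$ backwards from offset $\off(aw)$, including $\#$ if the target is the sink.
Its suffix links point to longest proper prefixes that are maximal repeats.

A \emph{straight-line program} (SLP) for $T$ is a context-free grammar in Chomsky normal form that generates only $T$.

\subsection{Run-length BWTs}

Let $\SA[0..n-1]$ be the suffix array of $T$, whose indices we call \emph{rows}.
The BWT is the string $L$ with $L[i]=T[\SA[i]-1]$, so $\#$ takes the usual place of $\$$.
The RLBWT lists the symbols and lengths of its $r$ maximal runs, numbered from $0$.
For a factor $x$ without $\#$, the rows whose suffixes start with $x$ form an interval $I(x)$.
The symbols of $L$ in $I(x)$ are exactly $\Left(x)$.

\emph{Gap} $g$ lies between rows $g-1$ and $g$.
It is a \emph{run boundary} if $L[g-1]\ne L[g]$.
An \emph{end row} is the first or the last row of a run.
An \emph{arc} joins the last row of a run to the first row of the next run with the same symbol, so there are fewer than $r$ arcs.
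The \emph{rank} of row $i$ is the number of earlier rows with symbol $L[i]$.
After $O(r)$ preprocessing, it is available in constant time from the run containing $i$.

\subsection{Auxiliary data structures}

\begin{proposition}[Hinze and Paterson~\cite{finger}]\label{prop:finger}
Sequences of weighted items can be stored in linear space with the following amortized costs.
Creating a singleton, and accessing or removing an item at either end, take $O(1)$ time.
Concatenating two sequences, or splitting a sequence at a given cumulative weight, takes $O(\log(2+k))$ time, where $k$ is the number of items in the smaller part.
\end{proposition}

\begin{proposition}[Gabow and Tarjan~\cite{gt}; Imai and Asano~\cite{ia}]\label{prop:split}
A partition of $\{0,\dots,N-1\}$ into intervals can be maintained in $O(N)$ words so that any $q$ online operations, each splitting an interval or finding the interval of an element, take $O(N+q)$ time.
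\end{proposition}

\begin{proposition}[Muthukrishnan~\cite{muthu}]\label{prop:distinct}
An array of $N$ symbols from $\{0,\dots,N-1\}$ can be preprocessed in $O(N)$ time and words so that the distinct symbols of any subarray are reported in constant time each, together with one position of each.
\end{proposition}

We also need stabbing queries that delete what they report.
Standard blocking gives the required bound.

\begin{lemma}\label{lem:stab}
Consider intervals with endpoints in $\{0,\dots,N-1\}$, where each point is an endpoint of $O(1)$ intervals.
Let $\mathit{stab}(x)$ report and delete all remaining intervals that contain $x$.
Any $q$ online calls take $O(N+q)$ time and $O(N)$ words, including preprocessing.
\end{lemma}

\begin{proof}
Cut the points into blocks of size $b=\Theta(\log N)$.
Each block numbers the $O(b)$ intervals that have an endpoint in it, and keeps a bit vector of those it has not yet examined.
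Each point stores the bit vector of the intervals of its block that contain it.
These vectors occupy $O(1)$ words each and are computed by one sweep.
A call $\mathit{stab}(x)$ examines the intersection of the two vectors, in constant time per set bit.

Every other interval containing $x$ covers the whole block of $x$.
It therefore suffices to look for such intervals at the first call in each block.
For this we use a complete binary tree over the points.
Each interval is stored at the lowest common ancestor of its endpoints, in one list sorted by increasing left endpoint and one sorted by decreasing right endpoint.
Radix sort builds the lists in $O(N)$ time.
At each node on the path to $x$, the intervals containing $x$ form a prefix of one of the two lists, and we remove that prefix.

The walks in the tree cost $O((N/b)\log N)=O(N)$ in total.
Each interval is examined $O(1)$ times, and a flag ensures that it is reported only once.
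\end{proof}

\section{The proposed algorithm: exchanging merges and splits}

We first describe the algorithm in terms of factors of $T$.
We then show how to run it on the RLBWT, where no factor is stored.

\subsection{Outline}

As $T$ is read from left to right, different contexts merge just before a left-maximal factor and split just after a right-maximal one.
A maximal repeat is a merge followed by a split with no branching in between.
The algorithm keeps some of these branching points and jumps directly between them.

\head{Networks}
A \emph{network} has two kinds of nodes.
A \emph{merge} $M$ represents a factor $m$.
It has one output port, and one input port $(M,a)$ for each $a\in\Left(m)$.
A \emph{split} $S$ represents a factor $s$.
It has one input port, and one output port $(S,c)$ for each $c\in\Right(s)$.
There are also an output port $\Start$ and an input port $\End$.
Each port $p$ has a string and an \emph{anchor} $\alpha(p)$:
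\[
\begin{array}{l|l|l}
\text{port} & \text{string} & \text{anchor}\\ \hline
\text{output of }M & m & \off(m)\\
(M,a) & am & \off(am)+1\\
\text{input of }S & s & \off(s)+|s|\\
(S,c) & sc & \off(sc)+|s|\\
\Start & \# & 0\\
\End & \$ & n-1
\end{array}
\]
Thus the anchor marks the start of $m$, or the end of $s$, inside the closure of the port's string.

The output ports are matched one-to-one with the input ports by \emph{links}.
Each link stores an integer \emph{length}, which may be negative.
We maintain three invariants.
\begin{enumerate}
\item[(N1)] If a link goes from a port $p$ with string $x$ to a port $q$ with string $y$, then $\cl(x)=\cl(y)$ and $\off(x)\le\off(y)$, and its length is $\alpha(q)-\alpha(p)$.
\item[(N2)] Merges represent left-maximal factors, and splits represent right-maximal factors.
\item[(N3)] No merge represents a prefix of the factor of another merge.
A maximal repeat is unreported if and only if some merge represents a prefix of it.
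\end{enumerate}

The initial network has one merge $M$ and one split $S$, both representing $\varepsilon$.
Links of length $0$ go from the output of $M$ to the input of $S$, from $\Start$ to $(M,\#)$, and from $(S,\$)$ to $\End$.
For every non-sentinel symbol $c$, a link of length $1$ goes from $(S,c)$ to $(M,c)$.
The invariants hold by inspection.

A link is \emph{ready} if it goes from the output of a merge to the input of a split.

\begin{lemma}\label{lem:ready}
Let a ready link go from a merge representing $m$ to a split representing $s$, and let $w=\cl(m)=\cl(s)$.
Then $w$ is a maximal repeat with prefix $m$ and suffix $s$, and the link has length $|w|$.
Moreover, $I(w)=I(m)$, $\Left(w)=\Left(m)$ and $\Right(w)=\Right(s)$.
\end{lemma}

\begin{proof}
By (N2), $\freq(m)\ge2$, so $w$ is a maximal repeat.
The closure adds nothing to the left of $m$ and nothing to the right of $s$.
Hence the two anchors are $0$ and $|w|$.
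The occurrences of $w$ start where those of $m$ start, and end where those of $s$ end.
\end{proof}

\begin{definition}[Exchange]\label{def:exchange}\rm
The \emph{exchange} of a ready link from $M$ to $S$, with maximal repeat $w$, consists of the following steps.
\begin{enumerate}
\item Report $w$ and delete the link.
\item For each $a\in\Left(w)$, create a split $S_a$ representing $aw$.
Its input replaces $(M,a)$ in the link of that port, whose length grows by $|w|$.
\item For each $c\in\Right(w)$, create a merge $M_c$ representing $wc$.
Its output replaces $(S,c)$ in the link of that port, whose length grows by $|w|$.
\item For each factor $awc$, add a link of length $-|w|$ from $(S_a,c)$ to $(M_c,a)$.
\item Delete $M$ and $S$.
\emph{Bypass} every new node that has only one input and one output: delete it, and concatenate its two links by adding their lengths.
\end{enumerate}
\end{definition}

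The algorithm exchanges ready links in any order until none is left.
The factors $aw$ correspond to the auxiliary nodes of the linear-size CDAWG, and bypassing is what turns links into jumps.

For example, let $T=\mathtt{abab}\$$.
After $\varepsilon$ is exchanged, one merge $M$ representing $\mathtt a$ and one split $S$ representing $\mathtt b$ remain.
Links of length $0$ go from $\Start$ to $(M,\#)$, from $(S,\mathtt a)$ to $(M,\mathtt b)$, and from $(S,\$)$ to $\End$.
A ready link of length $2$ goes from $M$ to $S$.
Its exchange reports $\mathtt{ab}$ and leaves one link of length $4$ from $\Start$ to $\End$.

\subsection{Correctness and size of the network}

\begin{lemma}\label{lem:invariants}
An exchange is well defined and preserves (N1)--(N3).
\end{lemma}

\begin{proof}
We first check (N1) before any node is bypassed.
The string $am$ is a prefix of $aw$ with the same frequency.
By~\eqref{eq:closure}, step~2 preserves the closure and the offset at the input port and increases its anchor by $|w|$.
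The string $sc$ is a suffix of $wc$ with the same frequency.
So step~3 preserves the closure at the output port, does not increase its offset, and decreases its anchor by $|w|$.
In step~4 both ports have the string $awc$, and their anchors are $\off(awc)+|w|+1$ and $\off(awc)+1$.
Thus (N1) holds for all links.

The ports of a bypassed split have strings $aw$ and $awc$ of equal frequency.
They have the same closure, offset and anchor.
The ports of a bypassed merge have strings $awc$ and $wc$ of equal frequency.
They have the same closure and anchor, and the offset is larger by one at the output.
Hence concatenation preserves (N1).

There is no cycle made only of bypassed nodes.
Such a cycle would contain a merge, because the outputs of new splits lead to new merges.
The offset would then never decrease along the cycle and would increase at that merge.
So step~5 is well defined.
The new nodes that survive it satisfy (N2).

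For (N3), the factor $m$ is replaced by the left-maximal factors of the form $wc$.
These extend $m$ and are pairwise incomparable as prefixes, so the first part is preserved.
The repeat $w$ had the prefix $m$, so it was unreported, and now no merge represents a prefix of it.
Let $y\ne w$ be another maximal repeat with prefix $m$.
Every occurrence of $m$ extends to $w$, and $y$ is right-maximal, so $y$ starts with some $wc$.
As a prefix of $y$, the factor $wc$ is left-maximal, and its merge survives.
The status of all other maximal repeats is unchanged.
\end{proof}

\begin{lemma}\label{lem:end}
The algorithm reports every maximal repeat exactly once.
It ends with a single link from $\Start$ to $\End$.
\end{lemma}

\begin{proof}
By (N3), no repeat is reported twice, so the algorithm stops.
Suppose a merge remains, and choose one whose factor $m$ is most frequent.
Its output is not linked to a split, since no link is ready.
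It is not linked to $\End$, since $\freq(m)\ge2$.
So it is linked to a port $(M',a)$, where $M'$ represents some $m'$.
Then $\freq(m)=\freq(am')<\freq(m')$, a contradiction.
Thus no merge remains, and by (N3) every maximal repeat has been reported.
The symmetric argument, applied to the input of a most frequent split, shows that no split remains.
\end{proof}

Each exchange deletes one old merge.
Hence exactly $\mu$ merges ever exist, not counting bypassed ones.
We call $I(m)$ the \emph{zone} of the merge representing $m$.

\begin{lemma}\label{lem:size}
Between exchanges, the network has $O(r)$ ports.
\end{lemma}

\begin{proof}
By (N3), the zones are disjoint.
A merge with $k\ge2$ inputs has at least $k-1\ge k/2$ run boundaries inside its zone.
So the merges have at most $2r$ inputs in total.
Let the splits have $P$ outputs in total, so that there are at most $P/2$ splits.
Since links match outputs with inputs, $P\le2r+P/2$, and thus $P\le4r$.
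\end{proof}

\subsection{Performing exchanges on the RLBWT}

A direct implementation of Definition~\ref{def:exchange} would visit every factor $awc$.
This is too slow, because $e_L$ can be much larger than $e_R$.
We therefore let ports pass from old nodes to new nodes without being visited.

\head{Stored data}
Each port stores its link.
The output of a merge and the input of a split also point to their nodes, so a ready link is recognized in constant time.
Ready links are kept on a stack.
An exchange does not alter any other ready link.
In addition, we store the following.
\begin{itemize}
\item A merge stores its zone, and the runs of the first and last rows of the zone.
\item A port $(M,a)$ stores the range of ranks of the rows with symbol $a$ in the zone of $M$.
\item A split stores its ports $(S,c)$ in increasing order of $c$, using Proposition~\ref{prop:finger}.
Each has its symbol $c$ and the weight $\freq(sc)$.
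\end{itemize}

A merge does not list its inputs.
They are found in a \emph{directory}, which is the sequence of all end rows, sorted by symbol and then by row.
The directory is partitioned into intervals by Proposition~\ref{prop:split}.
Each interval holds a pointer, which is copied to both parts when the interval is split.
We maintain one more invariant.
\begin{enumerate}
\item[(D)] For each port $(M,a)$, the end rows with symbol $a$ in the zone of $M$ lie in one interval, which points to that port.
\end{enumerate}
A zone is never contained in a run, so every run that meets it has an end row inside it.
Thus $(M,a)$ is found by one directory query from any run of $a$ that meets the zone.
Initially there is one interval per symbol.

Finally, we store the arcs in two independent copies of the structure of Lemma~\ref{lem:stab}.
If row $g$ lies in run $j$, we encode gap $g$ by $2j$ when $g$ is the first row of that run, and by $2j+1$ otherwise.
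An arc from run $j$ to run $j'$ crosses exactly the gaps whose codes lie in $[2j+2,2j']$.
All these data are initialized in $O(r)$ time.

\head{Cutting the zone into segments}
Consider the exchange of $w$, with merge $M$ and split $S$.
The weights at $S$ divide the zone $I(w)$ into the intervals $I(wc)$, which we call \emph{children}.
A child is \emph{plain} if it lies within one run, and \emph{mixed} otherwise.
The merge $M_c$ survives exactly when its child is mixed.
A \emph{segment} is either a mixed child or a maximal sequence of consecutive plain children within one run.
A \emph{junction} is a gap between consecutive segments.

We find the segments from left to right.
Let $g$ be the first remaining row, whose run is known, and let $t$ be the first row after that run.
From the ports of $S$, split off the longest prefix of weight at most $t-g$.
If this prefix is nonempty, it is a plain segment.
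If children remain and the next one starts at $t$, continue with the next run.
If the next child starts before $t$, it is mixed, and we remove its port from the sequence.
We find the run of its last row by an exponential search, run simultaneously from both ends of the remaining range of runs.
This also determines the run of the following row.

\begin{lemma}\label{lem:segments}
Every run boundary becomes a junction exactly once, and $r\le e_R$.
Over all exchanges there are at most $r+3\mu$ segments, and the exponential searches take $O(r+\mu)$ time.
\end{lemma}

\begin{proof}
A run boundary inside $I(w)$ is either a junction or inside a mixed child.
Only in the second case is it inside a zone afterwards.
Since no zone remains at the end, it becomes a junction exactly once.
A junction separates two consecutive children, so $r-1\le e_R-\mu$.

Every junction is a run boundary or is adjacent to a mixed child.
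There are $\mu-1$ mixed children in total, one for each merge except the first.
So there are fewer than $r+2\mu$ junctions and at most $r+3\mu$ segments.

There is one search per mixed child.
It divides the run boundaries in its range into two groups, of sizes $k_1$ and $k_2$, and costs $O(\log(2+\min\{k_1,k_2\}))$.
The range of any later search is contained in one of these groups or is disjoint from both.
Consequently, at most $r/2^i$ searches have $\min\{k_1,k_2\}\ge2^i$.
Summing over $i$ gives $O(r+\mu)$.
\end{proof}

\head{Finding the affected symbols}
A \emph{piece} of a symbol $a$ is the nonempty set of rows with symbol $a$ in one segment.
Between two consecutive pieces of $a$ there is a \emph{division}, formed by the last row of the first piece and the first row of the second.
These two rows are either adjacent in one run, with a junction between them, or joined by an arc.
We call $a$ \emph{touched} if it has a division or occurs in a plain segment.

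Divisions of the first kind are found by inspecting the junctions.
For the second kind, we call $\mathit{stab}$ at every junction, from left to right in one copy and from right to left in the other.
No earlier junction lies inside the zone, and each end of the zone is an earlier junction or an end of $L$.
So all arcs within the zone are still present, and every present arc that crosses a junction lies within the zone.
Both copies therefore report exactly the arcs that are divisions.
The first copy identifies the segment of the left row of each arc, and the second identifies the segment of its right row.

We distribute the divisions by symbol, in left-to-right order, using an array whose used entries are cleared afterwards.
Together with the plain segments, this gives the ordered list of pieces of each touched symbol $a$, and a run meeting each piece.
We then look up $(M,a)$ in the directory.
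Its range of ranks and the ranks at the divisions give the range of ranks, and hence the size, of every piece.

\head{Rewiring}
The exchange is completed as follows.
\begin{enumerate}
\item For each mixed child $I(wc)$, create $M_c$.
Let its output replace $(S,c)$, and add $|w|$ to the length of that link.
\item For each touched symbol $a$, concatenate one sequence of ports for each of its pieces, in order.
A plain segment contributes its sequence of old ports $(S,c)$, unchanged.
A piece in a mixed child $I(wc)$ contributes a new port $(S_a,c)$, weighted by the size of the piece.
We link it to a new port $(M_c,a)$ with length $-|w|$.
\item If the resulting sequence has at least two ports, it becomes the sequence of $S_a$.
Let the input of $S_a$ replace $(M,a)$, and add $|w|$ to the length of that link.
Otherwise the sequence is a single old port $(S,c)$.
Then we \emph{join} the link into $(M,a)$, of length $d_1$, and the link out of $(S,c)$, of length $d_2$, into one link of length $d_1+|w|+d_2$.
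\item For each division of a symbol $a$, with second row $y$, split the directory just before the first end row of $a$ that is at least $y$.
This is $y$ or the last row of the run of $y$.
Then set the pointer for each new port $(M_c,a)$.
\end{enumerate}

\begin{lemma}\label{lem:rewire}
This procedure performs the exchange and preserves (D).
A port that survives it keeps its closure and its anchor.
\end{lemma}

\begin{proof}
We compare it with Definition~\ref{def:exchange}.
An untouched symbol $a$ occurs in just one child $I(wc)$, which is mixed.
So $S_a$ is bypassed and $M_c$ survives.
The link into $(M,a)$ now enters $(M_c,a)$, and its length changes by $|w|-|w|=0$.
The rows with symbol $a$ in the zone are the same as before.
Hence the old port can serve as $(M_c,a)$ without any update.

If $I(wc)$ is plain with symbol $a$, then $M_c$ is bypassed.
If $S_a$ survives, the link out of $(S,c)$ now leaves $(S_a,c)$, again with unchanged length.
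Its weight is also unchanged, since $\freq(awc)=\freq(wc)=\freq(sc)$.
Hence the old port can serve as $(S_a,c)$.
In both cases of reuse, \eqref{eq:closure} shows that the closure and the anchor stay the same.

If both $S_a$ and $M_c$ are bypassed, the total length is $(d_1+|w|)-|w|+(d_2+|w|)$, as in the join.
A touched symbol with only one port must be in this case.
All other links are created or updated exactly as in the definition.

For each port $(M',a)$ present after the exchange, its rows with symbol $a$ lie on one side of every division of $a$.
So no directory split separates its end rows.
The splits do separate the end rows of different pieces.
The interval assigned to a new port $(M_c,a)$ is part of the former interval of $(M,a)$, which contained no end row of another port.
Thus (D) is preserved.
\end{proof}

\begin{theorem}\label{thm:time}
Given the RLBWT, all exchanges can be performed in $O(\tau)$ time and $O(r)$ words.
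They create $O(r+\mu)$ ports and links in total.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:segments}, the total number $K$ of segments is at most $3(r+\mu)$.
Each division is charged to a junction or to a deleted arc, so there are at most $K+r$ divisions.
Each piece of a touched symbol is a plain segment or is adjacent to a division.
Hence all work outside the sequences of ports takes $O(r+\mu)$ time, by Proposition~\ref{prop:split} and Lemmas~\ref{lem:stab} and~\ref{lem:segments}.
This work includes every creation of a port or a link.

A segment with $k$ children is split off once and appended at most once, at cost $O(1+\log k)$.
Appending a new port costs $O(1)$.
The values $k$ sum to $e_R$.
By concavity, the total cost is $O(r+\mu+K\log(1+e_R/K))$.
This is $O(\tau)$, since $x\log(1+e_R/x)$ increases with $x$.

One exchange has at most $\sigma\le r$ segments and $O(r)$ divisions.
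Lemma~\ref{lem:size} therefore gives the space bound when deleted records are reused.
\end{proof}

The bounds on $\tau$ in the introduction follow from $r,\mu\le e_R\le\min\{\sigma\mu,2n\}$.
Linked lists in place of Proposition~\ref{prop:finger} already give $O(e_R)$ time, and ordinary balanced trees give $O((r+\mu)\log\sigma)$.

\subsection{Recovering positions, edges and the SLP}

So far, each maximal repeat $w$ is reported by $|w|$ and $I(w)$.
We next compute the suffix array samples used by the $r$-index.

\begin{lemma}\label{lem:samples}
The values $\SA[k]$ for all end rows $k$ can be computed in $O(\tau)$ time and $O(r)$ words.
\end{lemma}

\begin{proof}
Consider a link with output port $p$.
Its \emph{sites} are the numbers $i+\alpha(p)$, where $i$ ranges over the occurrences of its closure.
We order them lexicographically by the suffixes $T[i..n-1]$.
A \emph{tag} on the link consists of a row $k$, a side (first or last), and an integer $\beta$.
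It asserts that $\SA[k]$ equals $\beta$ plus the first or last site, respectively.
The initial ready link gets the tags $(0,\text{first},0)$ and $(n-1,\text{last},0)$.

At the exchange of $w$, the sites of the ready link are the values $\SA[k]$ for $k\in I(w)$, in row order.
The sites of the link out of $(S,c)$ are the values $\SA[k]+|w|$ for $k\in I(wc)$, also in row order.
Before rewiring, we move the first-side tags of the ready link to the link of the first child, and its last-side tags to the link of the last child.
We subtract $|w|$ from their values $\beta$.
For each junction $g$ that is a run boundary, we add $(g-1,\text{last},-|w|)$ to the link of the child on its left, and $(g,\text{first},-|w|)$ to the link of the child on its right.

Rewiring changes the sites of a link in only two cases.
When the output of $M_c$ replaces $(S,c)$, we add $|w|$ to the tags of that link.
In a join, we add $d_1+|w|$ to the tags of the second link and pass them to the joined link.
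All assertions remain true.

The tags on one side of one link are stored as a rooted tree.
The root stores its $\beta$, and every other tag stores its difference from its parent.
Shifting a tree and uniting two trees then take constant time.
By Lemma~\ref{lem:segments}, there are $2r$ tags and they cover all end rows.
At the end, they all lie on the link out of $\Start$, whose only site is $0$.
One traversal of its trees gives $\SA[k]=\beta$ for every tag.
\end{proof}

Every zone contains an end row.
A second run of the algorithm can therefore report each maximal repeat together with an occurrence in $T$.

\begin{lemma}\label{lem:edges}
With their suffix links, $\CDAWG(T)$ can be built in $O(e_R)$ time and words, and $\RCDAWG(T)$ in $O(e_L+\tau)$ time and $O(e_L+r)$ words.
\end{lemma}

\begin{proof}
We keep a \emph{history graph}.
Its vertices are all ports ever created, and its edges are all links ever created, with their lengths.
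Replacing a port counts as creating a new link.
The graph has size $O(r+\mu)$.
By Lemma~\ref{lem:rewire}, each vertex has a fixed closure and anchor.
By (N1), adjacent vertices have the same closure, and the edge gives the difference of their anchors.

When a link is changed by a replacement or a join, its ports remain connected in this graph to the resulting link.
So every component contains either an exchanged ready link or the final link out of $\Start$.
At the output port of that link, the closure is known and the anchor is $0$.
One graph search thus finds the closures and anchors of all ports.

At the exchange of $w$, we record the ports $(S,c)$ in $O(|\Right(w)|)$ time.
Such a port has closure $\cl(wc)$ and anchor $\off(wc)+|w|$.
These are the target of the CDAWG edge and the offset where its label starts.
An occurrence of the target, from Lemma~\ref{lem:samples}, turns the label into an interval of $T$.

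For $\RCDAWG(T)$, we instead list $\Left(w)$ by applying Proposition~\ref{prop:distinct} to the symbols of the runs.
We look up each $(M,a)$ in the directory, for a total of $O(e_L)$ additional time.
Its closure $\cl(aw)$ and its anchor $\off(aw)+1$ determine the edge in the same way.
One radix sort orders all edges by source and first symbol.

For suffix links, each node remembers the repeat whose exchange created it.
Suppose that $w\ne\varepsilon$ is reported with a split representing $aw'$.
Then $aw'$ is a suffix of $w$ with the same frequency, so no proper suffix of $w$ longer than $w'$ is left-maximal.
Hence the suffix link of $w$ is $w'$.
Symmetrically, the creator of the merge gives the suffix link in $\RCDAWG(T)$.
In both graphs, the sink is linked to $\varepsilon$.
\end{proof}

As in the linear-size CDAWG, the concatenations of links form a grammar.

\begin{lemma}\label{lem:slp}
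An SLP of size $O(e_R)$ for $T$ can be built in $O(e_R)$ time.
\end{lemma}

\begin{proof}
For a link whose ports have strings $x$ and $y$, let its \emph{word} be the part of their closure at offsets $\off(x),\dots,\off(y)-1$.
When the closure is $T$, offset $-1$ refers to $\#$.
The word is well defined by (N1), and all initial words are empty.

At the exchange of $w$, the ready link has the word $u$ with $w=us$.
In Definition~\ref{def:exchange}, step~2 changes no word, step~3 prepends $u$, and the links of step~4 have empty words.
Bypassing a split concatenates two words.
Bypassing a merge concatenates them with its input symbol in between.

In the implementation, it therefore suffices to visit each port $(S,c)$ before rewiring.
We prepend $u$ to the word of its link if its child is mixed, and $au$ if its child is plain with symbol $a$.
A join then concatenates two words.
Each link holds a variable for its word, so this requires $O(1)$ productions per child.
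The final word is $T[-1..n-2]$.
We treat $\#$ as empty, omit empty operands when creating productions, and append $\$$.
\end{proof}

\begin{lemma}\label{lem:maw}
All minimal absent words can be listed in $O(r+A)$ time and $O(r)$ words.
Each word $awc$ is given by $a$, $c$, $|w|$ and an occurrence of $w$.
\end{lemma}

\begin{proof}
At the exchange of $w$, put $p=|\Left(w)|$ and $q=|\Right(w)|$.
The segments give the runs at both ends of every child.
By Proposition~\ref{prop:distinct}, we list $\Left(w)$ and each $\Left(wc)$, and we output $awc$ for every $a\in\Left(w)\setminus\Left(wc)$.
This takes $O(pq)$ time.

Let $x_w$ be the number of arcs deleted in this exchange.
Consider two children that are consecutive among those containing a symbol $a$.
Either they meet inside a run of $a$, or an arc joins them.
The first case occurs at most $q-1$ times over all symbols.
In the second case, the rows of the arc lie in different children and different runs, and thus in different segments, so the arc is deleted.
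Hence at most $p+q-1+x_w$ of the strings $awc$ are factors.
The number of words output for $w$ is at least
\[
(p-1)(q-1)-x_w\ \ge\ pq/4-x_w .
\]
Each arc is deleted once, so $\sum_w pq\le4(A+r)$.
This sum also bounds $e_R$, and thus the cost of the exchanges and of Lemma~\ref{lem:samples}.
\end{proof}

\subsection{The main result}

Theorem~\ref{thm:time} and Lemmas~\ref{lem:end} and~\ref{lem:samples}--\ref{lem:maw} give the following.

\begin{theorem}\label{thm:main}
Let a text $T$ over an integer alphabet be given by its RLBWT with $r$ runs, and let $\tau=(r+\mu)\log(2+e_R/(r+\mu))$.
There are deterministic algorithms that
\begin{enumerate}
\item build $\CDAWG(T)$, its suffix links and an SLP of size $O(e_R)$ for $T$, in $O(e_R)$ time and words;
\item list all $A$ minimal absent words in $O(r+A)$ time and $O(r)$ words;
\item list all $\mu$ maximal repeats, each with its length, its suffix array interval and an occurrence, in $O(\tau)$ time and $O(r)$ words; and
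\item build $\RCDAWG(T)$ and its suffix links in $O(e_L+\tau)$ time and $O(e_L+r)$ words.
\end{enumerate}
For constant alphabets, the time in items 1, 3 and 4 is $O(\mu)$.
\end{theorem}

Kempa and Kociumaka~\cite{kk} give a Las Vegas algorithm that computes the RLBWT from the LZ77 parse in $O(z\log^8n)$ time with high probability.
Combining it with Theorem~\ref{thm:main} extends the result to LZ77 input.

\begin{corollary}
Given the LZ77 parse of $T$ with $z$ phrases, $\CDAWG(T)$ can be built in $O(z\log^8n+e_R)$ time with high probability.
\end{corollary}

\section{Conclusions and further work}

We have shown that the CDAWG can be built from the BWT runs in time linear in its size.
With the converse construction of Arimura \emph{et al.}~\cite{arimura}, the two indexes can now be converted in either direction in $O(e_R)$ time.
The jump links that let a CDAWG discard its text also let us construct it without the text, and only $O(r)$ of them are needed at any moment.

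For large alphabets, our bounds for listing maximal repeats and for building only the reversed CDAWG are not known to be optimal.
The extra factor, at most $\log\sigma$, comes entirely from the weighted sequences of ports, and we do not know whether it can be removed.
Our count of minimal absent words includes those with a sentinel.
It remains open to list only the sentinel-free words in time linear in $r$ and their number.

\end{document}
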